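\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\e}{\mathbf e}

\title{Decomposing cubic graphs into isomorphic linear forests\\ with short paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kronenberg, Letzter, Pokrovskiy and Yepremyan proved that every large connected cubic graph whose order $n$ is divisible by $4$ decomposes into two isomorphic linear forests. Their paths have length $O(\log n)$, and they asked whether a constant suffices. We show that it does: all paths can have length at most $24$, and all but $O(\log n)$ of them can have length at most $5$, the bound in Thomassen's theorem. For graphs of large girth with a perfect matching, the bound $5$ holds without exceptions.
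\end{abstract}

\section{Introduction}\label{sec:intro}

When a graph is decomposed into a few simple pieces, it is natural to ask that the pieces be alike, or that their components be small. This paper asks for both at once. A \emph{linear forest} is a disjoint union of paths. Akiyama, Exoo and Harary \cite{AEH} showed that every cubic graph decomposes into two linear forests, and in 1987 Wormald \cite{W} proposed a strengthening.

\begin{conjecture}[Wormald]\label{conj}
Every cubic graph of order divisible by $4$ decomposes into two isomorphic linear forests.
\end{conjecture}

Kronenberg, Letzter, Pokrovskiy and Yepremyan \cite{KLPY} proved this for large connected graphs, using paths of length $O(\log n)$. Some extra hypothesis is needed, as Schreib \cite{S} recently found disconnected counterexamples.

If the forests need not be isomorphic, much shorter paths suffice. Jackson and Wormald \cite{JW} obtained length $18$, Aldred and Wormald \cite{AW} obtained $9$, and Thomassen \cite{T} found the best possible bound.

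\begin{theorem}[Thomassen]\label{thm:T}
Every cubic graph decomposes into two linear forests whose paths have length at most $5$.
\end{theorem}

One of the open problems in \cite{KLPY} asks whether isomorphism can be combined with any constant bound on the lengths. Our main result shows that it can, and that Thomassen's bound can be kept for almost every path.

\begin{theorem}\label{thm:main}
Let $n$ be large and divisible by $4$. Every connected cubic graph on $n$ vertices decomposes into two isomorphic linear forests in which every path has length at most $24$, and all but $O(\log n)$ paths have length at most $5$.
\end{theorem}

Any such decomposition has $n/2$ paths in total. Our proof also answers the question from \cite{KLPY} for every graph that is not a counterexample to Conjecture~\ref{conj}.

\begin{corollary}\label{cor}
There is a constant $n_0$ such that every cubic graph of order divisible by $4$ with a component on at least $n_0$ vertices decomposes into two isomorphic linear forests with paths of length at most $24$. Hence a cubic graph that decomposes into two isomorphic linear forests does so with paths of length at most $\max\{24,n_0\}$.
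\end{corollary}

We have not been able to remove the exceptional paths in general, but we can do so in the following case.

\begin{theorem}\label{thm:girth}
Every cubic graph of sufficiently large girth that has a perfect matching and order divisible by $4$ decomposes into two isomorphic linear forests with paths of length at most $5$.
\end{theorem}

\section{Notation}

Graphs are simple, and a \emph{colouring} is a red-blue edge-colouring. To \emph{flip} an edge is to change its colour. A vertex is \emph{monochromatic} if it has three edges of one colour. Any other vertex of degree $3$ has exactly one edge in its minority colour, and it \emph{points to} the other end of that edge. A colouring is \emph{mixed} if it has no monochromatic vertex, and \emph{linear} if both colour classes are linear forests. A path is \emph{long} if it has at least six edges. The \emph{excess} of a colouring is the least number of edges whose deletion leaves a linear colouring with no long monochromatic path.

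Define $D(\chi)\in\mathbb Z^{24}$ by letting $D_t(\chi)$ be the number of red components that are paths of length $t$, minus the number of such blue components. Write $\e_1,\dots,\e_{24}$ for the unit vectors, and put
\[
\Lambda=\Big\{x\in\mathbb Z^{24}:\ \sum_t (t+1)x_t=0 \text{ and } \sum_t tx_t \text{ is even}\Big\}.
\]
If $\chi$ is a linear colouring of a cubic graph of order divisible by $4$, with paths of length at most $24$, then $D(\chi)\in\Lambda$. Indeed, each colour covers all vertices, and the total number of edges is even. The two forests are isomorphic exactly when $D(\chi)=0$.

The \emph{$R$-type} of a vertex is the isomorphism class of the rooted coloured subgraph induced by the ball of radius $R$ around it. Let $N_\tau(\chi)$ be the number of vertices of type $\tau$, and let $\bar\tau$ be $\tau$ with its colours reversed.

\section{Proof overview}

As in \cite{KLPY}, we first find an almost balanced colouring and then correct it locally.

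The first step is deterministic. We prescribe, at each vertex, which edges should have equal or different colours, in a way that essentially forces all paths to have length at most $5$. The prescriptions form a system of treewidth at most $2$. We can therefore pass gradually from a colouring to its reverse while violating only $O(\log n)$ of them at a time. The Borsuk--Ulam theorem, used as in necklace splitting \cite{AlW}, then gives a colouring with $\|D\|=O(\log n)$ in which each type is about as frequent as its reverse.

The second step uses the two-edge switch of \cite{KLPY} and their idea of building it along a geodesic. We insert these gadgets after the balancing, so inserting one has uncontrolled side effects on $D$. This does no harm: any local change that is widely available is also widely available with the colours reversed, and so the side effects can be cancelled.

\section{An approximate version}\label{sec:approx}

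This section proves the following lemma.

\begin{lemma}\label{lem:approx}
Fix $R$. Every cubic graph with $n$ vertices and $\kappa\le n^{9/10}$ components has a linear colouring $\chi$ such that
\begin{itemize}
\item[\rm(Q1)] all paths have length at most $23$, and $O(\kappa+\log n)$ of them are long;
\item[\rm(Q2)] $\|D(\chi)\|=O(\kappa+\log n)$;
\item[\rm(Q3)] $N_\tau(\chi)-N_{\bar\tau}(\chi)=o(n)$ for every $R$-type $\tau$.
\end{itemize}
\end{lemma}

\subsection{Plans}

A \emph{plan} assigns to each vertex $x$ of degree $3$ one or two pairs of edges at $x$, called \emph{turns}. If there are two turns, their common edge is \emph{loose} at $x$. A colouring \emph{obeys} the plan at $x$ if either
\begin{itemize}
\item $x$ has one turn, whose two edges share a colour different from that of the third edge; or
\item $x$ has two turns, and the two edges that are not loose have different colours.
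\end{itemize}
In both cases, any two edges of the same colour at $x$ form a turn. A \emph{route} is a walk that uses a turn at each interior vertex. The \emph{skeleton} of the plan is obtained by detaching from each vertex its loose edge, if it has one, and giving that edge a new end of degree $1$.

\begin{lemma}\label{lem:plan}
Let $H$ be obtained from a connected cubic graph by subdividing one edge and attaching a leaf to the new vertex. Then $H$ has a plan and a family of vertex-disjoint induced cycles, called \emph{rings}, with the following properties.
\begin{itemize}
\item[\rm(P1)] The cycles of the skeleton are vertex-disjoint, and some colouring obeys the plan everywhere.
\item[\rm(P2)] Each odd ring has one vertex, its \emph{base}, whose only turn consists of its two ring edges. At every other ring vertex the third edge is loose. A route whose last edge enters a ring has length at most $2$, and only its last vertex lies on a ring.
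\item[\rm(P3)] Every route with no base as an interior vertex has length at most $5$.
\end{itemize}
\end{lemma}

\begin{proof}
Direct all bridges towards the leaf. The \emph{pieces} are the components, other than the leaf, that remain when the bridges are deleted. Each piece has exactly one outgoing bridge. If a piece is a single vertex, its only turn consists of its two incoming bridges.

Let $Q$ be any other piece, and let $s\in V(Q)$ lie on its outgoing bridge. Choose a union $F$ of disjoint cycles in $Q$ that covers $s$, all vertices of degree $3$ in $Q$, and the end of at least one incoming bridge if there is any. This is trivial if $Q$ is a cycle. Otherwise, suppress the vertices of degree $2$ and take the complement of a perfect matching avoiding the at most two relevant edges. Such a matching exists because, by Edmonds' theorem \cite{E}, a bridgeless cubic multigraph has a random perfect matching containing each edge with probability $1/3$.

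Subject to these conditions, let $F$ cover as many vertices as possible. The remaining edges of $Q$ form paths with both ends on $F$, which we call \emph{links}. Each interior vertex of a link is the end of an incoming bridge. By maximality and simplicity, no link joins two consecutive vertices of $F$.

Direct the cycles of $F$. For $x\in V(F)$, let $x^-$ and $x^+$ be its predecessor and successor, write $l=x^-x$ and $r=xx^+$, and let $m$ be the third edge at $x$. We shall label every vertex of $F$ as a \emph{head} or a \emph{tail}. The vertex $s$ is a tail, and the ends of incoming bridges are heads. Unless stated otherwise, the turns at $x$ are
\begin{equation}\label{eq:turns}
\begin{array}{ll}
\{m,r\} & \text{if $x^-$ is a tail},\\
\{m,r\},\ \{m,l\} & \text{if $x^-$ and $x$ are heads},\\
\{m,r\},\ \{l,r\} & \text{if $x^-$ is a head and $x$ is a tail}.
\end{array}
\end{equation}

\paragraph{The seed.}
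If $Q$ has no incoming bridge, we first label a few vertices, called the \emph{seed}. All links are then edges, and we write $x\sim y$ if $xy$ is a link. Let $a=s^+$ and $a\sim b$. Use the first case that applies.
\begin{itemize}
\item[(a)] $x^-\sim x^+$ for some $x$. As $Q\ne K_4$, we may reverse the cycle if necessary so that $x^{--}\not\sim x$. Make $x^-,x$ tails and $x^+$ a head. Put $\pi=x^{--}$.
\item[(b)] $a^+\sim b^-$. Make $a,b^-$ heads and $a^+,b$ tails. Put $\pi=b^{--}$.
\item[(c)] $a^+\sim b^+$. Write $\{a,b\}=\{\alpha,\beta\}$ with $\alpha^{++}\not\sim b^-$. Make $a,b,a^+,b^+$ heads and $\alpha^{++}$ a tail. Give $\alpha^+$ the single turn $\{l,r\}$, and $\beta^+$ the single turn $\{m,r\}$. Put $\pi=b^-$.
\item[(d)] Otherwise, make $a,b$ heads and $a^+,b^+$ tails. Put $\pi=b^-$.
\end{itemize}
No vertex receives two labels. In (c), note that $a^{++}\ne b$ because (a) fails, and $b^{++}\ne a$ because $s$ has no link. In every case, $\pi$ is either a tail of the seed, or is outside the seed and not linked to it. In (d), this is because (a) and (b) fail.

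\paragraph{The other labels.}
We list $V(F)$, beginning with the seed if there is one. The rest of the cycles meeting the seed consists of intervals. List these one at a time, each backwards, starting at $\pi$ if $\pi$ is not in the seed.

Then list the remaining cycles one at a time. Call a vertex \emph{fed} if it is the end of an incoming bridge or is linked to a cycle already listed. By connectivity and the choice of $F$, some remaining cycle has a fed vertex. If all its vertices are fed, declare it a ring and list it in any order. Otherwise choose a fed vertex $x_1$ on it such that $x_1^-$ is not fed, and list the cycle backwards from $x_1^-$ to $x_1$.

For each link not inside the seed, the end listed first is a tail and the other end is a head. Thus $\pi$ and each $x_1^-$ are tails, and rings consist of heads. Direct every link that has a tail from its tail to its head. At an interior vertex of a link, the only turn consists of the two incoming edges. Choose a base on each odd ring and give it the single turn $\{l,r\}$.

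Cut each cycle of $F$ that is not a ring at all edges $tt^+$ for which $t$ is a tail and $t^-$ is a head. Such an edge is loose at $t$. We call the resulting paths \emph{units}. A unit consists of some tails (possibly none), then heads $y_1,\dots,y_j$, then one tail $t$. Call it \emph{exceptional} if $y_1$ is outside the seed and is linked to $t$. In that case $j\ge2$, and we change the turns at $y_j$ to $\{m,r\},\{l,r\}$. This completes the plan.

\paragraph{The skeleton.}
Consider a unit that avoids the seed. If it is not exceptional, it survives as a path of the skeleton, and $m$ is loose at all its heads except $y_1$. If it is exceptional, then $y_jt$ is detached from $y_j$, the vertex $t$ stays attached through its link to $y_1$, and $m$ is also attached at $y_j$. Call $y_1$ the \emph{anchor} in the first case, and $y_j$ in the second. In both cases the unit and its outgoing links form a tree, which receives exactly one attached edge from elsewhere, namely $m$ at the anchor. Similarly, an even ring receives no attached edge and an odd ring receives one.

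Order the units and rings as they were listed, except that the units meeting the seed come first of all, and the unit containing $x_1$ comes first on its cycle. The anchor of this last unit is the fed vertex $x_1$. Any other anchor lies on an incoming bridge, or is linked to a tail that was listed before it and is not the vertex $t$ of its own unit. That tail lies in an earlier unit.

Hence the only cycles of the skeleton are the rings, the triangle in (a), and the $4$-cycle in (b) or (c). They are vertex-disjoint. The plan prescribes which edges at each vertex of the skeleton have equal colours, so it can be obeyed provided that it demands an even number of colour changes around each of these cycles. This number is $2$ for a seed, and $2\lfloor k/2\rfloor$ for a ring of length $k$. This proves (P1).

\paragraph{Routes.}
Call a directed edge \emph{short} if every route ending with it has length at most $2$. At a tail $x$, the edge $m$ forms a turn only with $xx^+$, which is in no turn at $x^+$. At a vertex outside $F$, the outgoing edge is in no turn. So all bridges and all edges of directed links are short, and (P2) follows. In (c), the edge $\alpha^+\beta^+$ is also short towards $\beta^+$.

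A route that uses no edge $xx^+$ with $x$ a head can only use turns $\{m,r\}$ at tails and turns between two short edges. Its length is at most $4$.

Now let a route use $xx^+$, where $x$ is a head. Under \eqref{eq:turns}, it can continue at $x$ only along $m$. It can continue at $x^+$ only along $m$ if $x^+$ is a head, and only by the single edge $x^+x^{++}$ if $x^+$ is a tail. When these edges $m$ are short, the length is at most $2+1+2$. Apart from routes through a base, this leaves three possibilities. A route through the turn $\{l,r\}$ at $y_j$ in an exceptional unit has at most two edges before $y_{j-1}y_jtt^+$ and none after. A route through $ab$ in (c) is contained in $\beta^+\beta\alpha\alpha^+\alpha^{++}\alpha^{+++}$. A route through $ab$ in (d) is contained in $a^{++}a^+abb^+b^{++}$. This proves (P3).
\end{proof}

\subsection{Local repairs}

A \emph{shift} flips all edges of a path $x_0\dots x_k$ in which every interior vertex points to its predecessor. The inverse of a shift is again a shift.

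\begin{observation}\label{obs:shift}
A shift changes $D$ and the excess by $O(1)$.
\end{observation}

\begin{proof}
Let $2\le i\le k-2$. Before the shift, the third edge at $x_i$ is continued in its own colour by the pendant edge $x_ix_{i+1}$. Afterwards it is continued by the pendant edge $x_ix_{i-1}$. So if we delete the other three edges of the path in each colouring, the red graphs become isomorphic up to isolated vertices, as do the blue graphs.
\end{proof}

An \emph{escape} from a monochromatic vertex $x_0$ is a path as above, with $k\ge1$, in which $x_k$ does not point to $x_{k-1}$. After shifting it, none of its vertices is monochromatic, and $x_i$ points to $x_{i+1}$ for all $i<k$.

\begin{observation}\label{obs:escape}
Let $G$ be cubic, and suppose that a monochromatic vertex $x\notin S$ has no escape of length at most $k$ in $G-S$. Then the paths of length at most $k$ from $x$ in $G-S$ form a tree, in which every other vertex points to its parent. At depth less than $k$, all neighbours in $G-S$ other than the parent are children.
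\end{observation}

Indeed, along any such path each vertex points to its predecessor, so the path is determined by its last vertex. Taking $S=\emptyset$, we see that an escape of length $O(\log n)$ always exists.

In a mixed colouring, call an edge \emph{inner} if both its ends have degree $2$ in its colour. Flipping an inner edge keeps the colouring mixed. Call the edge \emph{safe} if the flip creates no monochromatic cycle. Of two adjacent inner edges $xy,yz$, at least one is safe, since the path of the other colour from $y$ cannot end at both $x$ and $z$. Switches of this kind go back to Akiyama and Chv\'atal \cite{AC}. The pairing in the last step below is similar to an argument of Haxell, Szab\'o and Tardos \cite{HST}.

\begin{algorithm}\label{alg}
The input is a mixed colouring of a cubic graph and a vertex set $S$.
\begin{itemize}
\item[(S1)] While some monochromatic cycle has three consecutive vertices outside $S$, flip a safe edge between them. We use the algorithm only when this removes all monochromatic cycles.
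\item[(S2)] Grow a matching $W$ of inner edges, initially empty. The monochromatic components left after deleting $W$ are called \emph{segments}. While some long segment has three consecutive interior vertices $x,y,z\notin S$, add to $W$ one of $xy,yz$ whose ends are not joined by a segment of the other colour.
\item[(S3)] For each colour, form a multigraph $J$ on the vertex set $W$, whose edges are the segments of that colour with both ends on $W$. It is loopless and has maximum degree at most $2$. Choose a maximum matching of $J$ as follows. In a path component, only an end may be uncovered. In an odd cycle of length at least $5$, the four segments nearest the uncovered vertex must omit a longest segment of the cycle. The union of the two matchings is bipartite. Recolour $W$ so that every matched pair receives both colours.
\end{itemize}
\end{algorithm}

\begin{observation}\label{obs:alg}
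The output is linear, and no edge meeting $S$ is flipped. Each path consists of segments joined by edges of $W$. It has either at most three segments, or four segments of a cycle of $J$ that omit a longest one. In particular, if $S=\emptyset$ then all paths have length at most $23$.
\end{observation}

\begin{proof}
Each end of an edge of $W$ has a red and a blue edge outside $W$, so the output is mixed. No cycle of $J$ receives just one colour. If three consecutive vertices of $J$ receive the same colour, then the middle one is the uncovered vertex of an odd cycle of length at least $5$. Finally, if $S=\emptyset$ then no segment is long.
\end{proof}

\subsection{Balancing}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Modify each component as in Lemma~\ref{lem:plan}, and call the union $H$. Let $\Gamma$ be the skeleton of the resulting plan, and let $\chi_0$ obey the plan everywhere.

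By (P1), $\Gamma$ has treewidth at most $2$. So each of its subgraphs has a set of at most three vertices whose deletion leaves components of at most half the order. List the edges of $\Gamma$ recursively: first those meeting such a set, then those of each remaining component in turn. For every initial segment of the list, only $O(\log n)$ vertices of $\Gamma$ have edges both inside and outside it, since each level of the recursion contributes at most $12$. We use this list to identify $E(H)$ with $\{1,\dots,M\}$.

For $\sigma\in\{\pm1\}^M$, flip in $\chi_0$ the edges with $\sigma_e=-1$. Then consider each odd ring $y_0\dots y_{k-1}$, with base $y_0$, that has length at most $n/\log n$ and on which the plan is obeyed. Let $c_i$ be the colour of the third edge at $y_i$. If $c_0\in\{c_1,c_{k-1}\}$, do nothing. Otherwise let $j$ be least with $c_j=c_{j+1}$. Since $k$ is odd, it exists and $1\le j\le k-2$. For $i\le j$, the edge $y_iy_{i+1}$ does not have colour $c_i$, so we may shift the path $y_j\dots y_0$, and we do so. In either case the ring now alternates, except for one monochromatic arc of length $2$ that cannot be extended at one of its ends. Call the resulting colouring $\chi_\sigma$.

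Let $f(\sigma)\in\mathbb R^p$ consist of $D(\chi_\sigma)$ and all the differences $N_\tau(\chi_\sigma)-N_{\bar\tau}(\chi_\sigma)$. Here $p$ depends only on $R$, and $f(-\sigma)=-f(\sigma)$. Changing one coordinate of $\sigma$ amounts to undoing at most one shift, flipping an edge, and making at most one shift. This changes $D$ by $O(1)$, by Observation~\ref{obs:shift}, and each $N_\tau$ by $O(n/\log n)$.

Extend $f$ multilinearly to $[-1,1]^M$. Given a unit vector $x\in\mathbb R^{p+1}$, split $[0,M]$ into consecutive intervals of lengths $Mx_i^2$, and give the $i$th interval the sign of $x_i$. Let $\sigma_e(x)$ be the average sign on $[e-1,e]$. The map $x\mapsto f(\sigma(x))$ is continuous and odd, so it has a zero by the Borsuk--Ulam theorem. At this zero at most $p$ coordinates are fractional. Round them to $\pm1$. The resulting $\sigma$ has $O(1)$ sign changes, and
\[
\|D(\chi_\sigma)\|=O(1),\qquad N_\tau(\chi_\sigma)-N_{\bar\tau}(\chi_\sigma)=O(n/\log n).
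\]

Before the rings were corrected, the plan was obeyed at all but $O(\log n)$ vertices. Delete the edges at these vertices, and at the bases of the $O(\log n)$ odd rings that were too long or contained such a vertex. A remaining monochromatic component with no ring edge is a path of length at most $5$, by (P3). By (P2), any other component is an arc of a ring, extended by at most two edges at each end. The arc has length $1$, or has length $2$ and extends at only one end. Hence $\chi_\sigma$ has excess $O(\log n)$.

Return to the original graph, colouring the $\kappa$ subdivided edges arbitrarily, and put $b=\kappa+\log n$. Both $\|D\|$ and the excess are $O(b)$. Remove the $O(b)$ monochromatic vertices by shifting escapes of length $O(\log n)$. Both quantities remain $O(b)$, so the monochromatic cycles and long paths have $O(b)$ edges in total. Algorithm~\ref{alg} with $S=\emptyset$ therefore flips $O(b)$ edges, and its output satisfies (Q1) and (Q2). We have flipped $O(b\log n)=o(n)$ edges of $\chi_\sigma$, so (Q3) holds too.
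\end{proof}

\section{The exact result}\label{sec:exact}

An \emph{$R$-move} at a vertex $o$ is a recolouring such that, both before and after it, every monochromatic component containing an end of a flipped edge is a path of length at most $24$ within distance $R-1$ of $o$. Its \emph{effect} is the change in $D$. The effects available at $o$ depend only on the $R$-type of $o$, and reversing the type negates them. We prove the next lemma in Section~\ref{sec:moves}.

\begin{lemma}\label{lem:moves}
There are $R$ and $\eta>0$ with the following property. Let $G$ be a cubic graph with $n$ vertices and $o(n)$ components, where $n$ is large. Let $\chi$ be a linear colouring of $G$ with paths of length at most $24$, only $o(n)$ of which are long. Then the effects of $R$-moves that are each available at $\eta n$ or more vertices generate $\Lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
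More generally, we allow $\kappa\le n^{9/10}$ components, and obtain $O(\kappa+\log n)$ long paths. Take $R$ and $\eta$ from Lemma~\ref{lem:moves}, and $\chi$ from Lemma~\ref{lem:approx}. Let $U$ be the generating set of effects. By (Q3), each vector of $U\cup(-U)$ is available at $\eta n/2$ or more vertices.

There are only boundedly many possibilities for $U$, so $-D(\chi)\in\Lambda$ is a sum of $O(\|D(\chi)\|)=O(\kappa+\log n)$ vectors from $U\cup(-U)$. Choose corresponding moves greedily, at vertices more than $2R$ apart, and make them all. Their effects add, so the new colouring has $D=0$. Its paths have length at most $24$, and each move creates $O(1)$ long paths.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We pair up components, following the concluding remarks of \cite{KLPY}. Set aside a largest component and colour the others by Theorem~\ref{thm:T}. Whenever two of them have the same order and the same vector $D$, reverse the colours on one and remove both. Each removed pair is balanced and has order divisible by $4$.

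The remaining graph has $n'\ge n_0$ vertices, with $4\mid n'$. For every $k$ it has $O(k^5)$ components of order $k$. Taking $L=(n')^{1/7}$, it has at most $O(L^6)+n'/L\le(n')^{9/10}$ components, so the preceding proof applies. For the second statement, note that if all components have fewer than $n_0$ vertices, then so do all paths.
\end{proof}

\section{Finding the moves (Lemma~\ref{lem:moves})}\label{sec:moves}

\subsection{Gadgets along a geodesic}

The switch in the next lemma is that of the Type I and Type II gadgets of \cite{KLPY}. We need a construction that also controls the surrounding paths.

\begin{lemma}\label{lem:gadget}
Let $P$ be a geodesic of length $300$ in a cubic graph $G$, and let $1\le A\le22$. There is a set $S$ of at most $50$ vertices within distance $1$ of $P$, and a colouring $\phi$ of the edges that meet $S$ or lie in a tree component of $G-S$, such that $\phi$ has no monochromatic vertex in $S$ or in these trees. Moreover, every mixed colouring of $G$ extending $\phi$ has the following properties.
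\begin{itemize}
\item[\rm(G1)] Two blue components inside $S$ are paths of lengths $A$ and $24$. Flipping two edges inside $S$ turns them into paths of lengths $A+1$ and $23$. This preserves the other blue components and the isomorphism class of the red graph.
\item[\rm(G2)] Every monochromatic cycle has an edge in $G-S$. In one colour, determined by $\phi$, every cycle has three consecutive vertices outside $S$.
\item[\rm(G3)] If {\rm(S1)} removes all monochromatic cycles, then Algorithm~\ref{alg}, run with $S$, produces paths of length at most $24$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $P=p_0\dots p_{300}$, and let $z_i$ be the third neighbour of an interior vertex $p_i$. Then $z_i\notin V(P)$, and $z_i=z_j$ implies $|i-j|\le2$. Form a path $P'$ by inserting $z_i$ between $p_i$ and $p_{i+1}$ whenever $z_i=z_{i+1}=z_{i+2}$. We choose three consecutive vertices $u,v,w$ of $P'$ according to the coincidences among $z_{100},\dots,z_{200}$.

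\emph{Case I: some $z_i=z_{i+1}$.} Decrease $i$ by one if also $z_{i-1}=z_i$. Insert $z_i$ between $p_i$ and $p_{i+1}$ if it is not yet there, and take $(u,v,w)=(p_i,z_i,p_{i+1})$. If the third neighbour of $v$ is outside $P$ and adjacent to two consecutive vertices of $P$, insert it between them too. Every inserted vertex other than $v$ has all its neighbours on $P'$.

\emph{Case II: Case I fails, but some $z_{i-1}=z_{i+1}$.} Take $(u,v,w)=(p_{i-1},p_i,p_{i+1})$.

\emph{Case III: $z_{100},\dots,z_{200}$ are distinct.} For some $i\in\{148,150,152\}$, the vertices $z_{i-1}$ and $z_{i+1}$ have at most one common neighbour. Otherwise $z_{147},z_{149},z_{151},z_{153}$ would all have the same two neighbours outside $P$. Take $(u,v,w)=(p_{i-1},p_i,p_{i+1})$, and write $u'=z_{i-1}$ and $w'=z_{i+1}$.

Let $S_0$ be the subpath of $P'$ from the vertex $q$ that is $A$ edges before $u$ to the vertex $q'$ that is $23$ edges after $w$. Colour $uv$ red, the other edges of $S_0$ blue, and all remaining edges meeting $S_0$ red. In Cases I and II let $S=V(S_0)$. In Case III add $u'$ and $w'$ to $S$, colour $u'w'$ red if it is an edge, and colour the remaining edges at $u'$ and $w'$ blue. No vertex of $S$ is monochromatic.

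\paragraph{Tree components.}
Let $T$ be a tree component of $G-S$ with $t$ vertices. It sends $t+2$ edges to the connected set $S$, so $t\le|S|\le50$. Both parts of $P'-S$ have more than $50$ vertices, so $T$ avoids $P'$.

In Cases I and II, we claim that $T$ is a path with $t\ge2$. We may then colour it blue. Suppose first that all its neighbours are on $P$. They are $t+2$ distinct vertices, so two of them are at distance at least $t+1$. Hence $T$ has diameter at least $t-1$ and is a path. If $t=1$, its three neighbours would be consecutive, and it would have been inserted in $P'$.

Otherwise we are in Case I, and $T$ is adjacent to $v$ and to $t+1$ vertices of $P-\{p_i,p_{i+1}\}$. These cannot lie on both sides of $p_ip_{i+1}$, since two of them would then be at distance at least $t+2$. By symmetry, say they precede $p_i$. The first of them is at distance at least $t+2$ from $p_{i+1}$, and is joined to it through $T$ and $v$ by a path of length at most $\operatorname{diam}(T)+3$. So again $T$ is a path. If $t=1$, its neighbours would be $v,p_{i-2},p_{i-1}$, and it would have been inserted. This proves the claim.

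In Case III, each vertex of $T$ has at most one red edge and at most two blue edges to $S$, and at most one vertex has two blue edges. So if $t=1$, its vertex sees both colours. If $t\ge2$, some leaf sees both colours. Root $T$ at that leaf and work towards the root, colouring the edge from each vertex to its parent so that the vertex is not monochromatic.

\paragraph{The switch.}
Flip $uv$ and $vw$. The blue paths change as stated in (G1). Before the flips, the red component containing $uv$ is a path, and its part from one end up to $v$ is
\[
wuv,\qquad wz_{i+1}uv,\qquad ww'u'uv,\qquad\text{or}\qquad u'uv.
\]
In the first three cases the flips just reverse the part between $w$ and $u$. In the last, $ww'$ is a red component, and it exchanges roles with $uu'$. This proves (G1).

Apart from $q$ and $q'$, every vertex of $S$ with two red edges lies on the displayed part. The vertex $q'$ is at distance more than $3$ from that part and from $q$. Outside the two paths in (G1), only $u'$ and $w'$ can be vertices of $S$ with two blue edges, and only in Case III when they are not adjacent.

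\paragraph{Cycles.}
A red cycle can meet $S$ only in $q$ and $q'$. So it has an edge in $G-S$, and it has three consecutive vertices outside $S$ unless it is a triangle through $q$ or $q'$. In Cases I and II, blue cycles avoid $S$. In Case III there is no such triangle, and a blue cycle with no edge in $G-S$ would give $u'$ and $w'$ two common neighbours. This proves (G2).

\paragraph{Lengths.}
The two paths in (G1) do not meet $W$, so we ignore them. After (S2), no long segment has three consecutive interior vertices outside $S$. The red segment through $uv$ has an end in $S$, so it is on no cycle of $J$. Its length is at most $10$ if $q$ is interior to it, and at most $7$ otherwise. Any other long red segment has $q$ or $q'$ in its interior and has length $6$. In blue there is at most one long segment, of length at most $9$, or there are two of length $6$.

Thus any three segments of one colour have total length at most $21$. On a cycle of $J$, once a longest segment is omitted, at most one long segment remains, and it has length $6$. By Observation~\ref{obs:alg}, every path has length at most $\max\{21+2,\ 6+15+3\}=24$.
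\end{proof}

\subsection{Inserting a gadget}

Inserting $\phi$ may create monochromatic vertices, and we need escapes of bounded length to remove them. Call a vertex \emph{$d$-deep} if it is the root of a complete binary tree of depth $d$ in $G$ in which every other vertex points to its parent.

\begin{observation}\label{obs:deep}
At most $2^{-d}n$ vertices are $d$-deep. If $y$ is $(d+2)$-deep after one edge is flipped or one escape is shifted, then some vertex within distance $2$ of $y$ was $d$-deep before.
\end{observation}

\begin{proof}
Each $(d+1)$-deep vertex has two $d$-deep vertices pointing to it, which gives the first statement. For the second, consider the four subtrees rooted at the grandchildren of $y$. Pointers have changed only at the two ends of an edge, or on a path that now follows the pointers. Such a path runs towards $y$ whenever it enters the tree, and it visits $y$ at most once. So at most two of the four subtrees are affected.
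\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moves}]
Choose constants $\rho\ll d\ll R\ll1/\eta$. For at least $n/3$ vertices $o$, a geodesic of length $300$ starts at $o$, no $d$-deep vertex is within distance $\rho$, and no long path comes within distance $R$. Fix such a vertex and $A\in\{1,\dots,22\}$, and overwrite $\chi$ with the colouring $\phi$ from Lemma~\ref{lem:gadget}. The number of edges flipped is bounded by an absolute constant.

Every monochromatic vertex is one of the at most $150$ neighbours of $S$, and lies in a component of $G-S$ that is not a tree. Remove these vertices in turn by shifting shortest escapes in $G-S$. By Observation~\ref{obs:deep}, no vertex within distance $153$ of $S$ becomes $2d$-deep during this process.

We claim that each time there is an escape of length at most $3d$. If not, the tree in Observation~\ref{obs:escape} has a branch $x_0\dots x_{3d}$. For $1\le i\le151$, take $x_i$ together with its descendants outside the subtree at $x_{i+1}$. These sets are disjoint, so one of them contains no neighbour of $S$. Then that $x_i$ has a second child, which is $2d$-deep, a contradiction.

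The colouring is now mixed. In the colour not singled out by (G2), flip one edge of $G-S$ on each cycle. Then run Algorithm~\ref{alg} with $S$, skipping the long paths of $\chi$. By (G2), step (S1) removes all remaining cycles. At each stage, if $j$ edges have been flipped, a component containing one of them has at most $6j+5$ edges, since $\chi$ has no long path nearby. So the number of flipped edges and their distances from $o$ are bounded independently of $R$. In particular, the skipped paths do not meet $W$. By (G3), we have made an $R$-move.

Following this move by the switch in (G1) gives a second $R$-move. Writing $g_t=\e_{t+1}-\e_t$, the two effects differ by $g_A-g_{23}$. By the pigeonhole principle, the same pair of effects occurs at $\eta n$ or more vertices. The vectors $g_A-g_{23}$ generate all $x\in\mathbb Z^{24}$ with $\sum x_t=\sum tx_t=0$. To generate $\Lambda$, it now suffices to find moves, at $\Omega(n)$ vertices, that change the number of red edges by exactly one.

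We may disregard the $o(n)$ paths that are within distance $R$ of a long path or lie in a component $K_4$. Flipping a safe edge of any other path is a suitable move, since it creates a path of length at most $11$. Let $n_t$ be the number of paths of length $t$. Paths of length $4$ or $5$ have a safe edge, so assume $n_4+n_5<n/100$. There are $n/2$ paths, of average length $3$, whence $2n_1+n_2=n_4+2n_5+o(n)$ and $n_3>0.45n$.

If the middle edge $uw$ of a path of length $3$ is not safe, then $u$ and $w$ are the ends of a path of the other colour, and that path determines $uw$. So for $\Omega(n)$ paths of length $3$, either $uw$ is safe, or the other path is $uxyw$, of length $3$. In the latter case say that $uw$ is red. If $xy$ is safe, flip it. Otherwise a red path has ends $x$ and $y$. It is not the path through $uw$, as the component is not $K_4$. Flip $uw$, $ux$ and $wy$. This produces two single blue edges and a red path of length at most $9$, and adds one red edge.
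\end{proof}

\section{Graphs of large girth (Theorem~\ref{thm:girth})}

Here we find a plan whose skeleton has bounded components, so that it never has to be violated. Let $\ell$ be a large constant, and let the girth be large in terms of $\ell$. Fix a perfect matching $M$ and direct the cycles of $F=G-M$.

\paragraph{A random plan.}
Independently, each edge of $M$ chooses a head and a tail uniformly, and is marked with probability $1/2$. A marked edge $ab$ is a \emph{seed} if $a^\pm$ and $b^\pm$ are all tails of unmarked edges. For $1\le j\le\ell$, we define two kinds of \emph{step} from a tail $t$ to a head $h$ on the same cycle. In a step $+j$, the head $h$ is $j$ places after $t$, and $t^-,t,\dots,h^-$ are tails. In a step $-j$, it is $j$ places before $t$, the vertices $h,\dots,t^-$ are heads, and $h^-$ is a tail. A \emph{chain} consists of $2\ell$ steps, each starting at the $M$-neighbour of the end of the previous one.

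There are two kinds of bad event. The first is that $\ell$ given consecutive vertices of $F$ have the same label, which has probability $2^{1-\ell}$. The second is that a given starting vertex and sequence of steps form a chain in which no connecting edge is a seed.

By the girth assumption, a step $\pm j$ fixes the orientations of $j+1$ new edges, and $2\sum_j2^{-j-1}\le1$. If steps $2i-1$ and $2i$ are both $+2$, the edge between them is a seed with conditional probability $2^{-6}$, independently for different $i$. Hence the bad chains with a given start have total probability at most $(1-2^{-12})^\ell$. Each event involves $O(\ell^2)$ edges. For each sequence of steps, a given edge is involved in $O(\ell^2)$ events. So the events sharing a variable with a given event have total probability $O(\ell^4(1-2^{-12})^\ell)$.

Choose $\Omega(n)$ paths $y_0\dots y_{11}$ in $F$, called \emph{sites}, at mutual distance at least $\ell^3$. Let $t_i$ be the $M$-neighbour of $y_i$. At every site, condition on all $t_i$ and $t_i^-$ being tails of unmarked edges. Each bad event is affected by at most one site, so its probability grows by a factor of at most $4^{24}$. For large $\ell$ the total above stays below $1/4$. By the Lov\'asz local lemma, some outcome avoids all bad events.

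Fix this outcome, relabel the tail of each seed as a head, and define turns by \eqref{eq:turns}. Each seed is now as in case (d) of the proof of Lemma~\ref{lem:plan}, and there are no rings or exceptional units. The analysis there shows that all routes have length at most $5$. Each unit has length $O(\ell)$ and is attached to another unit through its first head. Passing from a tail to the first head of its unit is a step, unless that head lies on a seed. So the attachments lead to a seed within $O(\ell)$ units, and the skeleton is a forest with components of diameter $O(\ell^2)$.

\paragraph{Balancing.}
Take a colouring that obeys the plan, and reverse it on each component of the skeleton independently with probability $1/2$. The result is linear and has no long path. At a site, the edges $t_1y_1,\dots,t_{11}y_{11}$ are loose at their heads, and by the girth assumption they lie in different components. So they are all blue with probability $2^{-11}$, and all red with the same probability. The components have bounded size and $\mathbb E D=0$. By Chebyshev's inequality, some outcome has $\|D\|=O(\sqrt n)$ and $\Omega(n)$ sites of each of these two kinds.

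At a blue site, each $y_i$ with $1\le i\le 11$ receives a blue path of length exactly $2$, and the edges of the site alternate. Take nine consecutive edges of $y_1\dots y_{11}$, the first and last of them blue. We may recolour the middle seven as red paths separated by single blue edges, with lengths
\[
(1,1,1,1),\quad(3,1,1),\quad(5,1),\quad(2,2,1)\quad\text{or}\quad(2,4).
\]
None of these creates a long path. Write $f_{ab}=\e_{a+b+1}-\e_a-\e_b$. Flipping a blue edge between red paths of lengths $a$ and $b$ adds $f_{ab}+f_{22}$ to $D$. So the effects of these recolourings generate all integer combinations of $f_{11},f_{12},f_{13},f_{22}$ with even coefficient sum.

Now $D$ is such a combination. Indeed, use $f_{13},f_{12},f_{11}$ to eliminate its fifth, fourth and third coordinates. As $\sum(t+1)D_t=0$, what remains is a multiple of $3\e_1-2\e_2=f_{22}-f_{13}-f_{11}$. The coefficient sum is $\sum tD_t$, which is even. Red sites supply the opposite effects, so recolouring $O(\sqrt n)$ sites makes $D=0$. \qed

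\section{Concluding remarks and open problems}

We do not expect $24$ to be the right constant in Theorem~\ref{thm:main}. It cannot be replaced by $3$. If a bridge cuts off a subdivided $K_4$, then, as in \cite{S}, the colour absent from the bridge has a path of odd order on those five vertices. Since the average length is $3$, some path has length at least $4$. Abreu, Goedgebeur, Labbate and Mazzuoccolo \cite{AGLM} asked whether $4$ suffices.

The natural next step is to remove the $O(\log n)$ exceptions in Theorem~\ref{thm:main}. For our approach, this would require both the repairs and the gadgets to respect the bound $5$ in the presence of short cycles. Our methods also need $n$ to be large, so Conjecture~\ref{conj} remains open for finitely many connected graphs.

\end{document}
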